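\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\HH{{\mathbb H}}
\newcommand\PP{{\mathbf P}}
\newcommand\EE{{\mathbf E}}
\newcommand\sF{{\mathcal F}}
\newcommand\one{{\mathbf 1}}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\df{\textbf}

\title{Bi-infinite paths in the double dimer model on hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the double dimer model, the superposition of two independent random perfect
matchings, on periodic graphs in the hyperbolic plane $\HH^2$. We prove that on every
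regular tiling of $\HH^2$, and for every automorphism-invariant dimer Gibbs measure, a
given edge lies on a bi-infinite double dimer path with probability at least a positive
constant depending only on the tiling. This is the opposite of the behaviour known for
the square and hexagonal lattices and for hyperbolic Temperleyan graphs. For general
periodic graphs with arbitrary edge weights, we show that bi-infinite paths are forced
by a non-integral flux, by a half-turn about a vertex, or by an odd number of vertices
in the fundamental domain.
\end{abstract}

\maketitle

\section{Introduction}

A dimer configuration on a graph is a set of edges covering each vertex exactly once.
The symmetric difference of two independent random dimer configurations is a disjoint
union of finite loops and bi-infinite paths, and is called the double dimer model. Its
components control the dependence in a single configuration: if they are all finite, a
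change of the configuration far away is not felt near the origin. The first question
about the model on an infinite graph is therefore whether bi-infinite paths occur.

In the Euclidean plane the answer is well understood for periodic bipartite graphs. In
a liquid phase, such as the uniform dimer model on the square or hexagonal lattice,
every face is surrounded by infinitely many loops, and so there is no bi-infinite path;
see \cite[Theorem 4.8]{KOS} and \cite{GR}. The large loops have conformally invariant
statistics \cite{Ken,Dub}. On $\ZZ^d$ with $d\geq 3$, on the other hand, macroscopic
loops were found in \cite{QT} by reflection positivity.

Much less is known in the hyperbolic plane. Ray \cite{Ray} constructed dimer measures
on hyperbolic Temperleyan graphs and proved that their double dimer model has no
bi-infinite path; see also \cite{Li24}. A Temperleyan graph is the superposition of a
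planar graph and its dual, and its dimer configurations are encoded by spanning trees.
It has quadrilateral faces and vertices of degree 4, so no regular tiling of $\HH^2$ is
of this form. As far as we know, the following question was open for every such tiling.

\begin{question}\label{q1}
Does the double dimer model on a regular tiling of the hyperbolic plane have
bi-infinite paths?
\end{question}

We prove that the answer is yes for all regular tilings, bipartite or not, and for all
invariant Gibbs measures. The density of the paths is bounded below by a constant
depending only on the tiling (Theorem \ref{main}). It follows that on large symmetric
quotients of the tiling, two uniformly chosen perfect matchings form long loops through
a positive fraction of the edges (Corollary \ref{fin}). We also give three sufficient
conditions for bi-infinite paths on general periodic graphs (Theorems \ref{flux} and
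\ref{par}). We do not decide the question for all periodic graphs.

The main tools are planarity, nonamenability, and the freedom to exchange the two
matchings along a loop, as in van den Berg \cite{vdB}. Nonamenability forbids an
invariant family of infinitely nested finite contours. This fact is due to Benjamini
and Schramm \cite{BS}, and Li \cite{Li20} used it to find infinite contours in Ising
and XOR Ising models, where a spin flip exchanges the two sides of every contour. The
double dimer model has no such flip. We show instead that, if bi-infinite paths are
rare, then the parity of the number of loops around a face splits as a product of a
function of the first matching and the same function of the second. Rotations about a
vertex act on this function. When the vertex degree is even, no consistent action
exists. When it is odd, the action leads to statistics that violate the Gauss--Bonnet
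formula and the isoperimetric inequality.

The conflict between a short-range phase and a lattice symmetry is a classical form of
the Lieb--Schultz--Mattis obstruction \cite{LSM}; see \cite{AN} for a version with
loops and \cite{PWJZ} for rotation centres. The flux argument is related to \cite{AGL},
and to the fact that smooth phases of Euclidean height functions have integral slope
\cite{She,KOS}. The product decomposition is an elementary case of the untwisting of
cocycles over weakly mixing actions \cite{Pop,Fur}.

The paper is arranged as follows. Section \ref{sreg} defines the model and states the
results for regular tilings, and Section \ref{sper} states the results for periodic
graphs. Section \ref{sloop} contains the estimates on finite loops used in all the
proofs. We prove Theorem \ref{flux} in Section \ref{pflux}, Theorem \ref{par} in
Section \ref{ppar}, and Theorem \ref{main} and Corollary \ref{fin} in Section
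\ref{pmain}. Deterministic facts about cycles are collected in Appendix \ref{app}.

\section{Double dimers on regular tilings of the hyperbolic plane}\label{sreg}

In this section, we define the model and state the main theorem.

Let $G=(V,E)$ be an infinite, connected, locally finite simple graph, with weights
$w:E\to(0,\infty)$. Let $\Omega\subset\{0,1\}^E$ be the compact space of perfect
matchings of $G$. A probability measure $\mu$ on $\Omega$ is a \df{Gibbs measure} for
$w$ if, for every finite $\Lambda\subset E$, the conditional law of $M\cap\Lambda$
given $M\setminus\Lambda$ gives each possible completion a probability proportional to
the product of its edge weights.

Let $M,M'$ be independent with law $\mu$. We write $\PP$ and $\EE$ for their joint law
and its expectation. A vertex is \df{doubled} if $M$ and $M'$ cover it by the same
edge. Every other vertex has degree 2 in $M\sd M'$. A finite component of $M\sd M'$ is
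an even cycle, called a \df{loop}, and an infinite component is a \df{bi-infinite
path}. Put
\[
\theta(\mu)=\sup_{e\in E}\PP(e\text{ lies on a bi-infinite path}).
\]
Given a group $\Gamma$ of automorphisms of $G$, we consider measures with the following
two properties.
\begin{enumerate}[label=(A\arabic*)]
\item $\mu$ is $\Gamma$-invariant.
\item $\mu$ is a Gibbs measure for $w$.
\end{enumerate}

Let $p,q\geq 3$ be integers with $(p-2)(q-2)>4$. Let $G_{p,q}$ be the graph of the
tiling of $\HH^2$ by regular $p$-gons, $q$ of which meet at each vertex. Let
$\Gamma_{p,q}$ be its group of orientation-preserving symmetries. This group acts
transitively on vertices, on edges and on faces. The stabilizer of a vertex is a
rotation group of order $q$, and that of a face is a rotation group of order $p$.

\begin{theorem}\label{main}
Let $G=G_{p,q}$, $\Gamma=\Gamma_{p,q}$ and $w\equiv1$. There is a constant
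$\theta_0=\theta_0(p,q)>0$ such that the following hold for every $\mu$ satisfying
(A1) and (A2).
\begin{enumerate}[label=(\roman*)]
\item Each edge lies on a bi-infinite path with probability at least $\theta_0$.
\item With probability at least $\theta_0$ there are infinitely many bi-infinite paths.
If $\mu\otimes\mu$ is $\Gamma$-ergodic, this happens almost surely.
\end{enumerate}
\end{theorem}

Measures satisfying (A1) and (A2) arise as limits from finite surfaces. Let
$N_1,N_2,\ldots$ be torsion-free normal subgroups of finite index in $\Gamma_{p,q}$,
and let $G_j=G_{p,q}/N_j$. We call $(G_j)$ an \df{approximating sequence} if every
$G_j$ has an even number of vertices and the length of the shortest non-contractible
cycle of $G_j$ tends to infinity. Such sequences exist, because $\Gamma_{p,q}$ is
residually finite and contains a surface group of finite index, which in turn has a
subgroup of index 2. Each $G_j$ is connected and vertex-transitive of even order, so it
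has a perfect matching \cite[Theorem 3.5.1]{GoR}.

\begin{corollary}\label{fin}
Let $(G_j)$ be an approximating sequence. Every subsequential local limit of the uniform
perfect matching of $G_j$ satisfies (A1) and (A2). Moreover, for two independent uniform
perfect matchings of $G_j$ and every $k$,
\[
\liminf_{j\to\infty}\PP(\text{a given edge of }G_j\text{ lies on a loop of length at
least }k)\geq\theta_0 .
\]
\end{corollary}

Invariance alone does not imply the conclusion of Theorem \ref{main}.

\begin{example}
Let $q=3$ and let $p\geq8$ be even. The faces of $G_{p,3}$ have a proper colouring with
colours $1,2,3$, unique up to a permutation of the colours. The edges that border no
face of colour $i$ form a perfect matching $M_i$, and the uniform measure on
$\{M_1,M_2,M_3\}$ satisfies (A1). The set $M_1\sd M_2$ consists of the boundaries of
the faces of colour 3, and similarly for the other pairs. Hence this measure has
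$\theta=0$.
\end{example}

Theorem \ref{main} and Corollary \ref{fin} are proved in Section \ref{pmain}.

\section{Double dimers on periodic graphs in the hyperbolic plane}\label{sper}

In this section, we state the results for general periodic graphs. The weights $w$ are
now arbitrary.

\begin{definition}
Let $\Gamma$ be a discrete group of orientation-preserving isometries of $\HH^2$ with
compact quotient. A graph $G$ is \df{$\Gamma$-periodic} if it is the graph of a locally
finite, $\Gamma$-invariant tiling of $\HH^2$ by compact polygons.
\end{definition}

Suppose first that $G$ is bipartite, and that $\Gamma$ preserves the classes of black
and white vertices. For a path $\pi$ in the dual graph, let $X_\pi(M)$ be the number of
edges of $M$ crossed by $\pi$. A crossing is counted as $+1$ if the black endpoint is
on the left of $\pi$, and as $-1$ otherwise. If $\pi$ goes once around a single vertex,
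then $X_\pi$ is the constant $1$ or $-1$. Hence, for two paths with the same endpoints,
the values of $X_\pi$ differ by an integer that does not depend on $M$. Fix a face
$f_0$. The \df{flux} of $\mu$ along $a\in\Gamma$ is
\[
\varphi_\mu(a)=\EE X_\pi(M)\in\RR/\ZZ,
\]
where $\pi$ is any dual path from $f_0$ to $af_0$. We write $\|x\|$ for the distance
from $x$ to $\ZZ$.

\begin{theorem}\label{flux}
Let $G$ be bipartite and $\Gamma$-periodic, with $\Gamma$ preserving the two vertex
classes. For each $a\in\Gamma$ there is a constant $C$, independent of $w$, such that
every $\mu$ satisfying (A1) and (A2) obeys
\[
\|\varphi_\mu(a)\|\leq C\sqrt{\theta(\mu)}\,\log\frac{2}{\theta(\mu)} .
\]
The right side is read as $0$ when $\theta(\mu)=0$. In particular, a non-integral flux
forces bi-infinite paths.
\end{theorem}

If $p$ is even, $G_{p,q}$ is bipartite, and the flux along a rotation by $2\pi/q$ about
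a vertex of $f_0$ is $\pm1/q$. Theorem \ref{flux} then gives an effective proof of
Theorem \ref{main}(i). Our proof for general $p$ uses compactness, and gives no value
for $\theta_0$.

The second theorem does not require $G$ to be bipartite.

\begin{theorem}\label{par}
Let $G$ be $\Gamma$-periodic, and let $\mu$ satisfy (A1) and (A2). Then $\theta(\mu)>0$
in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ contains a rotation by $\pi$ about a vertex of $G$.
\item $\Gamma$ is torsion-free and has an odd number of orbits on $V$.
\end{enumerate}
\end{theorem}

\begin{example}
Case (a) applies to the medial graph of $G_{p,q}$, which for $q=3$ is a hyperbolic
kagome lattice. Case (b) applies to the standard Cayley graph of the fundamental group
of a closed orientable surface of genus at least 2, with any weights on the generators.
\end{example}

Theorem \ref{flux} is proved in Section \ref{pflux}, and Theorem \ref{par} in Section
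\ref{ppar}.

\section{Estimates on finite loops}\label{sloop}

In this section, $G$ is $\Gamma$-periodic and $\mu$ satisfies (A1) and (A2). Constants
do not depend on $\mu$ or on $w$. Sums over $\ell$ run over the loops of $M\sd M'$, and
never include bi-infinite paths. We write $|\ell|$ for the length of $\ell$, and
$\Delta_\ell$ for the closed disc that it bounds.

Each loop $\ell$ has two perfect matchings, one contained in $M$ and the other in $M'$.
The \df{label} of $\ell$ records which of them lies in $M$. To \df{switch} $\ell$ is to
replace $(M,M')$ by $(M\sd\ell,M'\sd\ell)$. Let $\sF$ be the $\sigma$-algebra generated
by $M\cap M'$, by $M\sd M'$, and by the restriction of $M$ to the bi-infinite paths.

\begin{lemma}\label{sw}
Given $\sF$, the labels of the loops are independent and uniform.
\end{lemma}

\begin{proof}
Let $K$ be an even cycle of $G$, with perfect matchings $K_1$ and $K_2$. Let $w(K_i)$
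be the product of the weights on $K_i$. If the event $A$ depends only on edges outside
$K$, then (A2) gives
\[
w(K_2)\,\mu(A,\ M\cap K=K_1)=w(K_1)\,\mu(A,\ M\cap K=K_2).
\]
In the product measure the two weight ratios cancel. Therefore the map that switches
$K$ when $K$ is a loop, and does nothing otherwise, preserves $\PP$. This map fixes
every event of $\sF$. Since there are countably many cycles, the conditional law of the
labels is invariant under changing any one of them.
\end{proof}

We use the mass transport principle \cite{BLPS} in the following form. A function
$g(\ell,\gamma)$ of a loop $\ell$ and of $\gamma\in\Gamma$ may also depend on $(M,M')$.
We call it \df{equivariant} if it is unchanged when an element of $\Gamma$ is applied
on the left to $\ell$, $\gamma$, $M$ and $M'$ simultaneously.

\begin{lemma}\label{mtp}
Let $g,g'\geq0$ be equivariant. If
$\sum_\gamma g(\ell,\gamma)\leq\sum_\gamma g'(\ell,\gamma)<\infty$ for every loop
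$\ell$, then
\[
\EE\sum_\ell g(\ell,1)\leq\EE\sum_\ell g'(\ell,1).
\]
\end{lemma}

\begin{proof}
Put $T(a,b)=\sum_\ell g(\ell,a)g'(\ell,b)/\sum_\gamma g'(\ell,\gamma)$, omitting loops
for which the denominator vanishes. By (A1), $\EE T(1,b)=\EE T(b^{-1},1)$. Sum over
$b\in\Gamma$.
\end{proof}

Fix a finite symmetric generating set of $\Gamma$, and let $\nu_n$ be the law of simple
random walk on $\Gamma$ after $n$ steps. The group $\Gamma$ is nonamenable. By Kesten's
theorem \cite{Kes}, there is $\lambda\in(0,1)$ such that the operator
\[
Q_n\psi(\gamma)=\sum_{\gamma'}\nu_n(\gamma')\psi(\gamma\gamma')
\]
has norm at most $\lambda^n$ on square-summable functions. For a compact set
$B\subset\HH^2$, let
\[
A_\ell(B)=\{\gamma\in\Gamma:\gamma B\cap\Delta_\ell\neq\emptyset\}.
\]
The next lemma makes no assumption on the sizes of the loops. This is the reason our
bounds are uniform in $\mu$.

\begin{lemma}\label{spread}
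For each compact set $B$ there is $C_B<\infty$ such that, for all $n\geq 0$,
\[
\EE\sum_\ell\nu_n\big(A_\ell(B)\big)^2\leq C_B\lambda^{2n}.
\]
\end{lemma}

\begin{proof}
Write $A_\ell=A_\ell(B)$, and let $V_0$ be a set of representatives of the orbits of
$\Gamma$ on $V$. By Lemma \ref{area}, $|A_\ell|\leq C|\ell|$. Apply Lemma \ref{mtp} to
$g=\one\{\gamma\in A_\ell\}$ and $g'=C\,|\gamma V_0\cap\ell|$. Each vertex lies on at
most one loop, so
\[
\EE\sum_\ell\one\{1\in A_\ell\}\leq C|V_0| .
\]
This is the case $n=0$. Now apply Lemma \ref{mtp} to
$g=(Q_n\one_{A_\ell}(\gamma))^2$ and $g'=\lambda^{2n}\one\{\gamma\in A_\ell\}$, and
note that $Q_n\one_{A_\ell}(1)=\nu_n(A_\ell)$.
\end{proof}

The \df{depth} $d_f$ of a face $f$ is the number of loops surrounding it. The case
$n=0$ of Lemma \ref{spread} shows that $\EE d_f<\infty$. We may therefore define
\[
\tau_f=(-1)^{d_f}.
\]
The function $\tau$ changes sign exactly across the edges that lie on loops.

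\begin{lemma}\label{erg}
Let $\mu_k$ satisfy (A1) and (A2), with $\theta(\mu_k)\to0$ and $\mu_k\to\mu_\infty$
weakly. Then for every $F\in L^2(\mu_\infty^{\otimes3})$ the averages
\[
F_n(M_1,M_2,M_3)=\sum_\gamma\nu_n(\gamma)\,
F(\gamma^{-1}M_1,\gamma^{-1}M_2,\gamma^{-1}M_3)
\]
converge in $L^2(\mu_\infty^{\otimes3})$ to the mean of $F$. In particular,
$\mu_\infty^{\otimes 3}$ is $\Gamma$-ergodic.
\end{lemma}

\begin{proof}
Averaging is a contraction of $L^2$. So we may assume that $|F|\leq1$ and that $F$
depends only on the edges contained in a compact set $B$. Let $E_n$ be the finite set
of edges on which $F_n$ depends.

Let $M_1,M_1',M_2,M_3$ be independent with law $\mu_k$. Condition on $M_2$, on $M_3$,
and on the $\sigma$-algebra $\sF$ of the pair $(M_1,M_1')$. Suppose that no bi-infinite
path of this pair meets $E_n$. By Lemma \ref{sw}, the variables $F_n(M_1,M_2,M_3)$ and
$F_n(M_1',M_2,M_3)$ then have the same conditional law, and each is a function of the
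independent labels. Switching $\ell$ changes either of them by at most
$2\nu_n(A_\ell(B))$. Hence the conditional variance of each is at most
$\sum_\ell\nu_n(A_\ell(B))^2$. By Lemma \ref{spread},
\[
\EE\big[(F_n(M_1,M_2,M_3)-F_n(M_1',M_2,M_3))^2\big]
\leq 4C_B\lambda^{2n}+4|E_n|\theta(\mu_k).
\]
The same bound holds for the other two coordinates. The Efron--Stein inequality gives
\[
\operatorname{Var}_{\mu_k^{\otimes3}}(F_n)\leq 6C_B\lambda^{2n}+6|E_n|\theta(\mu_k).
\]
Let $k\to\infty$, and then $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{flux}}\label{pflux}

In this section, we prove Theorem \ref{flux}. The idea is to measure the height of $M$
at a face relative to its average height at the endpoint of a long random walk. If
bi-infinite paths are rare, this quantity is almost deterministic modulo 1. Moving the
face by $a$ preserves its law, and also shifts it by the flux.

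Write $\theta=\theta(\mu)$. For faces $f,g$, let
\[
\xi(f,g)=X_\pi(M)-\EE X_\pi(M),
\]
where $\pi$ is a dual path from $f$ to $g$. This does not depend on the choice of
$\pi$. A prime will denote the same function evaluated at $M'$.

Orient the edges of $M$ from black to white, and those of $M'$ from white to black.
This orients each component of $M\sd M'$, and $X_\pi(M)-X_\pi(M')$ is the signed number
of crossings of these components by $\pi$. Therefore
\begin{equation}\label{hd}
\xi(f,g)-\xi'(f,g)=h_g-h_f+R(f,g),\qquad
h_f=\sum_{\ell\text{ surrounds }f}\epsilon_\ell .
\end{equation}
Here $\epsilon_\ell=\pm1$ is determined by the orientation of $\ell$, and $R(f,g)$ is
the contribution of the bi-infinite paths. By Minkowski's inequality, $\|R(f,g)\|_2$ is
at most $\sqrt\theta$ times the dual distance from $f$ to $g$. By Lemma \ref{sw}, the
signs $\epsilon_\ell$ are independent and uniform given $\sF$.

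Fix $n\geq1$, and for $b\in\Gamma$ define
\[
H_b=\sum_\gamma\nu_n(\gamma)\,\xi(b\gamma f_0,bf_0).
\]
Then $H_b(M)=H_1(b^{-1}M)$. By \eqref{hd},
\[
H_1-H_1'-h_{f_0}=-\sum_\gamma\nu_n(\gamma)h_{\gamma f_0}
+\sum_\gamma\nu_n(\gamma)R(\gamma f_0,f_0).
\]
Let $B$ consist of one interior point of $f_0$. The first sum on the right has second
moment $\EE\sum_\ell\nu_n(A_\ell(B))^2$. Lemma \ref{spread} and (A1) now give, for
every $b$,
\begin{equation}\label{del}
\delta:=\|H_b-H_b'-h_{bf_0}\|_2\leq C(\lambda^n+n\sqrt\theta).
\end{equation}

Put $Z=H_a-H_1-\xi(f_0,af_0)$. It has mean zero, so by \eqref{hd} and \eqref{del},
\[
\|Z\|_2\leq\|Z-Z'\|_2\leq2\delta+C\sqrt\theta .
\]
Let $\Phi=\EE e^{2\pi iH_1}=\EE e^{2\pi iH_a}$. Since $h_{f_0}$ is an integer,
\[
|\Phi|^2=\EE\cos\big(2\pi(H_1-H_1'-h_{f_0})\big)\geq1-2\pi^2\delta^2 .
\]
Since $X_\pi$ is an integer, $e^{2\pi i\xi(f_0,af_0)}=e^{-2\pi i\varphi_\mu(a)}$. Hence
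\[
|\Phi|\,\big|1-e^{-2\pi i\varphi_\mu(a)}\big|
=\big|\EE\big[e^{2\pi i(H_a-Z)}(e^{2\pi iZ}-1)\big]\big|\leq2\pi\|Z\|_2 .
\]
If $\delta\leq1/(2\pi)$, then $|\Phi|^2\geq1/2$. Otherwise
$\|\varphi_\mu(a)\|\leq1/2\leq\pi\delta$. In both cases,
\[
\|\varphi_\mu(a)\|\leq C(\lambda^n+n\sqrt\theta).
\]
If $\theta>0$, take the least $n\geq 1$ with $\lambda^n\leq\sqrt\theta$. If $\theta=0$,
let $n\to\infty$. \hfill$\Box$

\section{Proof of Theorem \ref{par}}\label{ppar}

In this section, we prove Theorem \ref{par}. The main step is Lemma \ref{split}, which
writes a two-colouring of the faces with boundary $M\sd M'$ as a product of two
colourings, one for each matching. Lemma \ref{half} shows that this is incompatible
with a half-turn about a vertex. Both lemmas are used again in Section \ref{pmain}, and
neither requires (A2).

\begin{definition}
Let $\mu$ satisfy (A1). A \df{side function} for $\mu$ is a family of measurable
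functions $\beta_f(M,M')\in\{-1,1\}$, indexed by the faces, such that almost surely
\begin{enumerate}[label=(\roman*)]
\item $\beta$ changes sign exactly across the edges of $M\sd M'$; and
\item $\beta_{\gamma f}(\gamma M,\gamma M')=\beta_f(M,M')$ for all $\gamma\in\Gamma$
and all $f$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{split}
Assume that $\mu^{\otimes3}$ is $\Gamma$-ergodic and that $\beta$ is a side function
for $\mu$. Then there are $c\in\{-1,1\}$, a perfect matching $M_0$, and measurable
functions $s_f(M)\in\{-1,1\}$ with the following properties, almost surely.
\begin{enumerate}[label=(\roman*)]
\item $\beta_f(M,M')=c\,s_f(M)s_f(M')$.
\item $s(M)$ changes sign exactly across the edges of $M\sd M_0$.
\item The sign $\eta_\gamma(f)=s_{\gamma f}(\gamma M)s_f(M)$ is non-random, and
$\eta_{ab}(f)=\eta_a(bf)\eta_b(f)$ for all $a,b\in\Gamma$.
\end{enumerate}
\end{lemma}

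\begin{proof}
Let $M_1,M_2,M_3$ be independent with law $\mu$, and consider
\[
\beta_f(M_1,M_2)\beta_f(M_1,M_3)\beta_f(M_2,M_3).
\]
Every edge belongs to an even number of the three symmetric differences, so this
product does not depend on $f$. It is then $\Gamma$-invariant, and by ergodicity it
equals a constant $c$. By Fubini's theorem we may fix $M_3=M_0$ so that (i) and (ii)
hold with $s_f(M)=\beta_f(M,M_0)$.

By (i) and the equivariance of $\beta$,
\[
s_{\gamma f}(\gamma M)s_f(M)=s_{\gamma f}(\gamma M')s_f(M').
\]
The two sides are independent, so they are constant. The identity for $\eta_{ab}$
follows by inserting the factor $s_{bf}(bM)^2=1$, since $bM$ has law $\mu$.
\end{proof}

\begin{lemma}\label{half}
Assume that $\mu^{\otimes3}$ is $\Gamma$-ergodic and that $\Gamma$ contains a rotation
$r$ by $\pi$ about a vertex $v$. Then $\mu$ has no side function.
\end{lemma}

\begin{proof}
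Suppose it has one, and take $s$ and $\eta$ from Lemma \ref{split}. Let $f$ be a face
at $v$. Since $r^2=1$,
\[
1=\eta_r(rf)\eta_r(f)=\big[s_f(rM)s_f(M)\big]\big[s_{rf}(rM)s_{rf}(M)\big].
\]
The function $s(rM)s(M)$ changes sign exactly across $M\sd rM$. At $v$, this set
consists of the edge $e$ of $M$ and the opposite edge $re$. A dual path going halfway
around $v$, from $f$ to $rf$, crosses exactly one of these two edges. So the right side
equals $-1$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{par}.}
Assume that $\theta(\mu)=0$. Then $\tau$ is a side function. Lemma \ref{erg}, applied
to a constant sequence, shows that $\mu^{\otimes3}$ is ergodic. In Case (a) this
contradicts Lemma \ref{half}.

In Case (b), $\Gamma$ acts freely on vertices, edges and faces. Take $s$ and $\eta$ from
Lemma \ref{split}. Choose representatives $f_i$ of the orbits of faces, and put
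$\zeta(\gamma f_i)=\eta_\gamma(f_i)$. By Lemma \ref{split}(iii), the function $\tilde s=\zeta s$
satisfies $\tilde s_{\gamma f}(\gamma M)=\tilde s_f(M)$. Let $\partial\tilde s(M)$ be
the set of edges across which $\tilde s(M)$ changes sign, and let
\[
T=M\sd\partial\tilde s(M).
\]
By Lemma \ref{split}(ii), $T=M_0\sd\partial\zeta$ is non-random. It is also an
equivariant function of $M$, and hence $\Gamma$-invariant. A set of the form
$\partial\zeta$ has even degree at every vertex, so $T$ has odd degree at every vertex.
Thus $T/\Gamma$ is a finite multigraph with an odd number of vertices, all of odd
degree. This is impossible. \hfill$\Box$

\section{Proof of Theorem \ref{main} and Corollary \ref{fin}}\label{pmain}

In this section, $G=G_{p,q}$, $\Gamma=\Gamma_{p,q}$ and $w\equiv1$. The proof compares
two descriptions of the local statistics of $\tau$. Lemma \ref{geo} uses the geometry
of the loops to obtain an inequality between two of these statistics. Lemma \ref{alg}
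uses the product decomposition to locate the same statistics as $\theta\to0$. The two
descriptions are incompatible by the numerical Lemma \ref{num}.

Let
\begin{equation}\label{ki}
\kappa=\frac p2-1-\frac pq,\qquad
\iota=(p-2)\sqrt{1-\frac{4}{(p-2)(q-2)}} .
\end{equation}
Both numbers are positive, and each face has area $2\pi\kappa$. Fix a face $f_0$ and a
vertex $v_0$ on it, and define
\[
t(\mu)=\EE\tau_{f_0},\qquad
u(\mu)=\EE\big[\tau_{f_0}\one\{v_0\text{ is doubled}\}\big].
\]
By (A1), each edge belongs to $M$ with probability $1/q$, and lies on a bi-infinite
path with probability $\theta(\mu)$. So $v_0$ is doubled with probability $1/q$, and
lies on a bi-infinite path with probability $q\theta(\mu)/2$.

\begin{lemma}\label{geo}
If $\mu$ satisfies (A1) and (A2), then with $t=t(\mu)$, $u=u(\mu)$ and
$\theta=\theta(\mu)$,
\begin{equation}\label{ineq}
\frac{p(q-1)}{q^2}\geq\frac{\iota(1-t)}2+(4+\iota)
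\left(\frac{\kappa(1-t)}2+\frac{p(u-t)}{2q}-\frac{p\theta}4\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $n(\ell)$ be the number of faces surrounded by $\ell$. For an invariantly defined
function $\psi$ of a loop, define its density per face by
\[
\langle\psi\rangle=\EE\sum_{\ell\text{ surrounds }f_0}\frac{\psi(\ell)}{n(\ell)} .
\]
The stabilizers of faces and of vertices have orders $p$ and $q$. Lemma \ref{mtp},
applied in both directions, therefore gives the rules
\begin{align}
\langle\psi\rangle&=\EE\sum_\ell\psi(\ell,f_0)
&&\text{if }\psi(\ell)=\sum_{f\text{ inside }\ell}\psi(\ell,f),\label{rf}\\
\langle\psi\rangle&=\frac pq\,\EE\sum_\ell\psi(\ell,v_0)
&&\text{if }\psi(\ell)=\sum_{v\in\ell}\psi(\ell,v).\label{rv}
\end{align}
These hold for nonnegative invariantly defined summands, which we set to zero outside
the indicated ranges. Since $\EE d_{f_0}<\infty$, they extend to bounded signed
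summands.

Loops are vertex-disjoint, so all faces that touch $\ell$ from the inside have the same
depth. Call it the \df{level} of $\ell$. The loops surrounding $f$ have levels
$1,\ldots,d_f$. Put $\alpha(\ell)=1$ if the level is odd and $\alpha(\ell)=-1$ if it is
even. Let $N_{\rm o}$ and $N_{\rm e}$ be the densities of loops of odd and even level.

We first bound $N_{\rm e}$ from below. Let $\bar\tau_v$ be the average of $\tau$ over
the $q$ faces at $v$. Suppose that $v\in\ell$, and that $k_v$ of these faces are inside
$\ell$. Then $\tau$ equals $-\alpha(\ell)$ on those faces and $\alpha(\ell)$ on the
others, so $\bar\tau_v=\alpha(\ell)(1-2k_v/q)$. By Lemma \ref{gb},
\[
\frac12\sum_{v\in\ell}\bar\tau_v=\alpha(\ell)\big(1+\kappa n(\ell)\big).
\]
Take densities. By \eqref{rf},
$\langle\alpha n\rangle=\PP(d_{f_0}\text{ is odd})=(1-t)/2$. By \eqref{rv},
\[
\frac p{2q}\,\EE\big[\bar\tau_{v_0}\one\{v_0\text{ is on a loop}\}\big]
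=N_{\rm o}-N_{\rm e}+\frac{\kappa(1-t)}2 .
\]
We have $\EE\bar\tau_{v_0}=t$, and $\bar\tau_{v_0}=\tau_{f_0}$ when $v_0$ is doubled.
Hence the expectation on the left is at most $t-u+q\theta/2$. Since $N_{\rm o}\geq0$,
\begin{equation}\label{ne}
N_{\rm e}\geq\frac{\kappa(1-t)}2+\frac{p(u-t)}{2q}-\frac{p\theta}4 .
\end{equation}

We next count lengths. By \eqref{rv},
\[
\langle|\ell|\rangle=\frac pq\,\PP(v_0\text{ is on a loop})\leq\frac{p(q-1)}{q^2}.
\]
A loop of level 1 has length at least $\iota n(\ell)$, by Lemma \ref{iso}. A loop of
even level has length at least 4. Therefore
\[
\langle|\ell|\rangle\geq\iota\,\PP(d_{f_0}\geq1)+4N_{\rm e}.
\]
Each loop of even level surrounds at least one face whose depth equals that level. By
\eqref{rf}, the probability that $d_{f_0}$ is even and positive is thus at least
$N_{\rm e}$. So $\PP(d_{f_0}\geq1)\geq(1-t)/2+N_{\rm e}$, and \eqref{ineq} follows from
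\eqref{ne}.
\end{proof}

\begin{lemma}\label{alg}
Let $\mu_k$ satisfy (A1) and (A2), with $\theta(\mu_k)\to0$. Then along a subsequence
$t(\mu_k)\to t$ and $u(\mu_k)\to qt$, for some $t\geq0$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the law of $(M,M',\tau)$ converges weakly. In this
proof, $\EE$ refers to the limit law and $\EE_k$ to the law under $\mu_k$. The limit is
$\Gamma$-invariant, and under it $M$ and $M'$ are independent with a common law
$\mu_\infty$. Since $\theta(\mu_k)\to0$, the limiting $\tau$ changes sign exactly
across $M\sd M'$. It need not be a function of $(M,M')$. Let $t$ and $u$ be the limits
of $t(\mu_k)$ and $u(\mu_k)$. By Lemma \ref{erg}, $\mu_\infty^{\otimes3}$ is ergodic,
and so is $\mu_\infty^{\otimes2}$.

\smallskip
\noindent\emph{Step 1: reduction to odd $q$.}
Let $b_f=\EE[\tau_f\mid M,M']$. The products $\tau_f\tau_g$ are functions of $(M,M')$,
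so $|b_f|$ does not depend on $f$. It is therefore invariant, and equals a constant
$b$. If $b=0$, then $t=u=0$ and we are done. If $b>0$, then $\beta_f=b_f/b$ is a side
function for $\mu_\infty$. For even $q$ this contradicts Lemma \ref{half}. From now on,
$b>0$ and $q$ is odd.

\smallskip
\noindent\emph{Step 2: $u=qt$.}
Each vertex meets an even number $q-1$ of edges outside $M$. We may therefore define
\[
\sigma_{fg}(M)=(-1)^{\#\{\text{edges outside }M\text{ crossed by }\pi\}},
\]
where $\pi$ is any dual path from $f$ to $g$. Take $c$, $M_0$ and $s$ from Lemma
\ref{split}, and multiply $s_f$ by the non-random sign $\sigma_{f_0f}(M_0)$. Parts (i)
and (iii) of that lemma remain true, and part (ii) becomes
\[
s_f(M)s_g(M)=\sigma_{fg}(M).
\]
Since $\sigma$ is equivariant, $\eta_\gamma(f)$ no longer depends on $f$. Thus $\eta$
is a homomorphism from $\Gamma$ to $\{-1,1\}$. It is trivial on rotations about
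vertices, because these have odd order. It follows that $\EE s_f$ is the same for all
faces at a vertex, and hence for all faces. Call this value $m$. Then
\begin{equation}\label{tm}
t=b\,\EE\beta_{f_0}=bc\,m^2 .
\end{equation}

Let $e_1,\ldots,e_q$ be the edges at $v_0$, and let $s^*$ be the sum of $s_f$ over the
faces at $v_0$. On the event $\{e_j\in M\}$, the signs $s_f$ alternate around $v_0$
except across $e_j$. On this event, $s^*\in\{-1,1\}$ and $s_{f_0}=\pm s^*$, with a sign
depending only on $j$. Rotation about $v_0$ shows that
$\EE[s^*\one\{e_j\in M\}]$ does not depend on $j$, so it equals $\EE s^*/q=m$.
Therefore
\[
u=bc\sum_{j=1}^q\big(\EE[s_{f_0}(M)\one\{e_j\in M\}]\big)^2=bc\,qm^2=qt .
\]

\smallskip
\noindent\emph{Step 3: $t\geq0$.}
By \eqref{tm}, it suffices to show that $bc=1$ when $m\neq0$. In that case
$m=\eta_\gamma m$ for all $\gamma$, so $\eta$ is trivial and
$s_{\gamma f_0}(M)=s_{f_0}(\gamma^{-1}M)$. Define
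\[
Y_n(M)=\sum_\gamma\nu_n(\gamma)\,\sigma_{f_0,\gamma f_0}(M).
\]
This function depends on finitely many edges. By Lemma \ref{erg},
\begin{equation}\label{yn}
Y_n=s_{f_0}\sum_\gamma\nu_n(\gamma)s_{\gamma f_0}\longrightarrow m\,s_{f_0}
\qquad\text{in }L^2(\mu_\infty).
\end{equation}

Return to the measure $\mu_k$. The event $\{\tau_{f_0}=-1\}$ belongs to $\sF$, and on
it some loop surrounds $f_0$. Let $\ell_0$ be the innermost such loop. Switching
$\ell_0$ reverses the sign of $\sigma_{f_0g}(M)$ for every face $g$ outside $\ell_0$.
If $B$ consists of one interior point of $f_0$, it follows that
\[
|Y_n(M)+Y_n(M\sd\ell_0)|\leq2\nu_n(A_{\ell_0}(B)).
\]
By Lemma \ref{sw}, $Y_n(M)$ and $Y_n(M\sd\ell_0)$ have the same conditional mean given
$\sF$. The Cauchy--Schwarz inequality and Lemma \ref{spread} now give
\[
\big|\EE_k[(1-\tau_{f_0})Y_n(M)]\big|\leq2\sqrt{C_B}\,\lambda^n .
\]
Let $k\to\infty$, and then let $n\to\infty$ using \eqref{yn}. Since $m\neq0$, we obtain
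$\EE[(1-\tau_{f_0})s_{f_0}(M)]=0$. Hence
\[
m=\EE[\tau_{f_0}s_{f_0}(M)]=b\,\EE[\beta_{f_0}s_{f_0}(M)]=bc\,\EE s_{f_0}(M')=bc\,m,
\]
and $bc=1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Suppose that (i) fails. Then there are measures $\mu_k$ satisfying (A1) and (A2) with
$\theta(\mu_k)\to0$. Pass to the limit in \eqref{ineq} along the subsequence given by
Lemma \ref{alg}. Substituting $u=qt$ and using \eqref{ki}, we obtain
\[
\frac{p(q-1)}{q^2}\geq\frac\iota2+\frac{(4+\iota)\kappa}2
+t\left(\frac{(4+\iota)(p+2)}4-\frac\iota2\right).
\]
The coefficient of $t$ is positive and $t\geq0$. This contradicts Lemma \ref{num}, and
proves (i).

An invariant percolation under a unimodular quasi-transitive group on a nonamenable
graph has almost surely either no two-ended cluster or infinitely many; see
\cite[Proposition 1.1]{GS}, which rests on \cite{BLPS}. Applied to $M\sd M'$, this shows
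that (i) implies (ii). \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Corollary \ref{fin}.}
Let $\mu_j$ be the law of the lift to $G$ of a uniform perfect matching of $G_j$. Since
$\Gamma/N_j$ acts on $G_j$ by automorphisms, $\mu_j$ satisfies (A1). Every finite
subgraph of $G$ projects injectively to $G_j$ once $j$ is large. The conditional law in
(A2) depends only on the edges adjacent to $\Lambda$. Hence every subsequential limit
$\mu$ of $(\mu_j)$ satisfies both (A1) and (A2).

Fix $k$ and an edge $e$ of $G$. The event that $e$ lies in a component of $M\sd M'$
with at least $k$ edges depends on finitely many edges. By Theorem \ref{main}, it has
probability at least $\theta_0$ under $\mu\otimes\mu$, for every subsequential limit
$\mu$. For large $j$, this event implies that the image of $e$ in $G_j$ lies on a loop
of length at least $k$. The corollary follows. \hfill$\Box$

\appendix
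\section{Deterministic facts about cycles}\label{app}

In this section, $\ell$ is an arbitrary cycle, $\Delta_\ell$ is the closed disc that it
bounds, and $n(\ell)$ is the number of faces in that disc.

\begin{lemma}\label{area}
Let $G$ be $\Gamma$-periodic and let $B\subset\HH^2$ be compact. There is $C<\infty$
such that $|A_\ell(B)|\leq C|\ell|$ for every cycle $\ell$.
\end{lemma}

\begin{proof}
We may assume that $B$ is a closed ball of positive radius. If $\gamma\in A_\ell(B)$,
then $\gamma B$ either meets $\ell$ or is contained in $\Delta_\ell$. Each edge meets a
bounded number of translates of $B$, so there are $O(|\ell|)$ elements of the first
kind. Each point lies in a bounded number of translates, so there are
$O(\operatorname{area}\Delta_\ell)$ elements of the second kind. In $\HH^2$ the area of
a disc is at most its perimeter, and the perimeter of $\Delta_\ell$ is $O(|\ell|)$.
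\end{proof}

In the remaining lemmas $G=G_{p,q}$, and $\kappa$ and $\iota$ are given by \eqref{ki}.

\begin{lemma}\label{gb}
For $v\in\ell$, let $k_v$ be the number of faces at $v$ inside $\ell$. Then
\[
\sum_{v\in\ell}\left(\frac12-\frac{k_v}q\right)=1+\kappa\,n(\ell).
\]
\end{lemma}

\begin{proof}
The polygon $\Delta_\ell$ has interior angles $2\pi k_v/q$ and area
$2\pi\kappa n(\ell)$. Apply the Gauss--Bonnet formula and divide by $2\pi$.
\end{proof}

\begin{lemma}\label{iso}
Every cycle satisfies $|\ell|\geq\iota\,n(\ell)$.
\end{lemma}

\begin{proof}
The dual graph of $G_{p,q}$ has vertex degree $p$ and face degree $q$. By
\cite[Theorem 4.1]{HJL} (see also \cite{HS}), every finite set $K$ of its vertices has
at least $\iota|K|$ boundary edges. Take $K$ to be the set of faces inside $\ell$.
\end{proof}

\begin{lemma}\label{num}
If $p,q\geq3$ and $(p-2)(q-2)>4$, then
\[
\frac{p(q-1)}{q^2}<\frac\iota2+\frac{(4+\iota)\kappa}2 .
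\]
\end{lemma}

\begin{proof}
For fixed $p$, the left side decreases in $q$, while $\iota$ and $\kappa$ increase. It
is enough to consider the least admissible $q$. The cases $p\leq8$ are as follows.
\[
\begin{array}{c|c|c|c|c}
(p,q)&\iota^2&\kappa&\text{left side}&\text{right side}\\ \hline
(3,7)&1/5&1/14&18/49<0.37&>0.38\\
(4,5)&4/3&1/5&16/25&>1\\
(5,4)&3&1/4&15/16&>1.5\\
(6,4)&8&1/2&9/8&>3\\
(7,3)&5&1/6&14/9<1.56&>1.63\\
(8,3)&12&1/3&16/9&>2.9
\end{array}
\]
For $p\geq9$ and $q=3$, we have $\iota\geq p-6$ and $\kappa=(p-6)/6$. The right side is
then at least $5(p-6)/6$, which exceeds $2p/9$.
\end{proof}

\end{document}
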